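\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lw}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Rk}{\mathrm{R}}
\newcommand{\bRk}{\underline{\mathrm{R}}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{Trace}
\DeclareMathOperator{\dist}{dist}

\title{The border rank of generically weighted $n\times n$ matrix multiplication\\
is at least $n^{5/2}/21$ and its rank is at most $11\,n^{2.9983}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
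We give each of the $n^3$ scalar products in the product of two $n\times n$ matrices its own constant coefficient.
For generic complex coefficients, we prove that every exact or approximate bilinear algorithm needs at least $n^{5/2}/21$ multiplications, whereas the ordinary product has exponent at most $9/4$.
We also present an exact algorithm that uses at most $11\,n^{2.9983}$ multiplications for every choice of coefficients.
The exponent of the generically weighted product therefore lies strictly between the exponent of matrix multiplication and~$3$.
\end{abstract}

\section{Introduction}

Since Strassen's algorithm~\cite{Strassen}, it has been known that the schoolbook formula for a matrix product does not describe its cost.
The formula records two things: which scalar products occur, and the fact that they all have coefficient~$1$.
We ask how much of the saving is due to each.
The following terminology separates them.

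\begin{definitions}
Given an array $w=(w_{ijk})$ of complex constants, the \emph{weighted product} of two matrices $A$ and $B$ is the matrix whose $(i,k)$ entry is $\sum_j w_{ijk}A_{ij}B_{jk}$.
We denote its tensor by $\M_w$.
The ordinary product is the case $w\equiv1$.
Weights in $\{0,1\}$ keep an arbitrary subset of the scalar products.

The \emph{rank} $\Rk(\M_w)$ is the least number of rank-one tensors with sum $\M_w$.
It counts the multiplications of an exact bilinear algorithm, operations with constants being free.
The \emph{border rank} $\bRk(\M_w)$ is the least $r$ such that $\M_w$ is a limit of tensors of rank at most~$r$.
It counts the multiplications of an approximate algorithm.
A property holds for \emph{generic} $w$ if it holds outside a proper Zariski closed set.
\end{definitions}

For $w\equiv1$, upper bounds have improved steadily.
Sedoglavic and Smirnov~\cite{SS} obtained rank $98$ and border rank $89$ for $5\times5$ matrices, and the first number has since dropped to $93$~\cite{MP}.
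The exponent of matrix multiplication is now known to satisfy $\omega\le9/4$~\cite{OpenAI}; see also~\cite{DLSW}.
Published lower bounds remain quadratic: $3n^2-o(n^2)$ for rank~\cite{Landsberg} and $2n^2-\lceil\log_2n\rceil-1$ for border rank~\cite{LM}.

Cohn and Umans~\cite{CU} introduced weights and studied the \emph{smallest} rank over all nonzero weights; see also~\cite{BCZ}.
We study the largest.
Counting parameters gives almost nothing here, since there are $n^3$ weights and a single rank-one tensor already has about $3n^2$ parameters.
Linear flattenings cannot go beyond $2n^2$ for tensors of this format~\cite{Lovitz}.
We know of no earlier superquadratic lower bound, and of no earlier subcubic upper bound valid for all weights.
We establish both.

\begin{theorem}\label{thm:main}
Consider weighted products of $n\times n$ matrices.
\begin{enumerate}
\item For every $w$, we have $\Rk(\M_w)\le 11\,n^{2.9983}$.
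\item For every $r\ge n^2$, the variety $\{w:\bRk(\M_w)\le r\}$ has dimension at most $21\,r\sqrt n$.
\item For generic $w$, we have $\bRk(\M_w)\ge n^{5/2}/21$.
\end{enumerate}
\end{theorem}

Thus the pattern of scalar products alone guarantees a polynomial saving, but it cannot account for any exponent below~$5/2$.
The theorem does not improve any bound for the ordinary product $w\equiv1$, in size $5\times5$ or asymptotically, and it does not determine the generic exponent.

The algorithm rests on Leibniz's rule.
It is inspired by the anticommutation identities behind sum-of-squares formulas, in particular Hrube\v{s}'s subquadratic ones~\cite{Hrubes}.
It also borrows from simultaneous-message protocols the idea of charging each term of an expansion to the party for which it is cheap~\cite{BGKL}.
The lower bound studies tangent spaces of secant varieties, as in Terracini's lemma.
We rescale these spaces by minimizing a logarithmic determinant, in the manner of Kempf--Ness~\cite{KN} and Forster~\cite{Forster}.
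The point of our argument is to minimize over contractions only.
This forces the rescaling to be the identity outside a small subspace, however ill-conditioned the algorithm may be.

\section{Tensor representation of weighted products}\label{sec:representation}

We write $[n]=\{1,\dots,n\}$ and encode the weighted product by the trilinear form
\begin{equation}\label{eq:form}
\sum_{i,j,k}w_{ijk}\,A_{ij}B_{jk}C_{ki},
\qquad\text{that is,}\qquad
\M_w=\sum_{i,j,k}w_{ijk}\,E_{ij}\otimes E_{jk}\otimes E_{ki},
\end{equation}
where the $E_{ij}$ are the matrix units.
For $n\times n$ matrices, the tensors $\M_w$ form a linear space $\Lw$ of dimension~$n^3$.

\subsection{Constructing large products from small ones}

\begin{lemma}\label{lem:tiling}
Let $l,N\le n$.
Suppose that every weighted product of an $l\times N$ matrix by an $N\times l$ matrix has rank at most $\theta\,l^2N$.
Then every weighted product of $n\times n$ matrices has rank at most $8\,\theta\,n^3$.
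\end{lemma}

\begin{proof}
Cut the ranges of $i$, $j$ and $k$ in~\eqref{eq:form} into intervals of lengths $l$, $N$ and $l$, padding with zero weights.
The form becomes a sum of $\lceil n/l\rceil^2\lceil n/N\rceil\le 8n^3/(l^2N)$ weighted products of the smaller format.
\end{proof}

\subsection{Tangent spaces}\label{sec:tangent}

Fix $r\ge n^2$.
Let $V_1,V_2,V_3$ be copies of $\C^r$ with the standard Hermitian product.
We regard the $n^2$ matrix units as standard basis vectors of each $V_p$, so that $\Lw$ is a subspace of $V=V_1\otimes V_2\otimes V_3$.
This embedding does not change border ranks.
We write $\Pi_U$ for the orthogonal projector onto a subspace~$U$.
Throughout, $\{p,q,t\}=\{1,2,3\}$, and tensor factors are understood to be put back in their natural order.

We will use only two properties of $\Lw$.

\begin{lemma}\label{lem:marginals}
The partial trace of $\Pi_\Lw$ over one factor is at most $\Id$.
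Its partial trace over two factors is at most $n\,\Id$.
\end{lemma}

\begin{proof}
The operator $\Pi_\Lw$ is the diagonal projector onto the vectors $E_{ij}\otimes E_{jk}\otimes E_{ki}$.
Any two factors of such a vector determine $(i,j,k)$.
Each matrix unit occurs in a given factor for exactly $n$ triples.
\end{proof}

Let $\mathcal O\subset V$ be the set of tensors
\[
y=\sum_{s=1}^r u^1_s\otimes u^2_s\otimes u^3_s,
\qquad (u^p_s)_{s\le r}\text{ a basis of }V_p\text{ for each }p.
\]
It is an orbit of $\mathrm{GL}(V_1)\times\mathrm{GL}(V_2)\times\mathrm{GL}(V_3)$.
Its closure $\Sigma_r$, in either the Zariski or the Euclidean topology, is the irreducible variety of tensors of border rank at most~$r$.
The orbit is open in $\Sigma_r$ and consists of smooth points.
Differentiating the group action gives the tangent space
\begin{equation}\label{eq:tangent}
\T(y)=\sum_{p=1}^3V_p\otimes U_p(y),
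\qquad
U_p(y)=\operatorname{span}\{u^q_s\otimes u^t_s:s\le r\}\subset V_q\otimes V_t .
\end{equation}
Each $U_p(y)$ has dimension~$r$.
If $g=g_1\otimes g_2\otimes g_3$ is invertible, then $\T(gy)=g\,\T(y)$.

To pass from exact to approximate algorithms, we use the fact that Whitney's condition~(a) holds generically.

\begin{theorem}[{\cite[\S19]{Whitney}}]\label{thm:whitney}
Let $\mathcal W\subsetneq\mathcal V$ be irreducible complex algebraic subvarieties of an affine space.
There is a dense set of smooth points $x$ of $\mathcal W$ with the following property.
If smooth points of $\mathcal V$ converge to $x$ and their tangent spaces converge, then the limit contains the tangent space of $\mathcal W$ at~$x$.
\end{theorem}

\section{New exact algorithms}\label{sec:exact}

We first treat a format whose middle dimension is much larger than the other two.
The middle index will be a point at which polynomials are evaluated.

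\subsection{An identity from Leibniz's rule}

Fix $J\ge0$.
For each $j\in[J]$, take a block of $100$ variables $\xi^{(j)}_{\alpha\gamma}$ with $\alpha,\gamma\in[10]$.
In one block, the polynomials of degree at most $99$ form a space of dimension
\[
D=\binom{199}{100},
\]
and those of degree at most $100$ form a space of dimension $\binom{200}{100}=2D$.
Choose interpolation sets $\Omega$ and $\Omega^+$ in $\C^{100}$ for these two spaces, with $D$ and $2D$ points respectively.
Such sets exist because point evaluations span the dual of any finite-dimensional space of polynomials.

Put $l=10^J$ and $N=D^J$.
We index the rows of $A$ by $a\in[10]^J$, the columns of $B$ by $c\in[10]^J$, and the middle dimension by $\rho\in\Omega^J$.
For $I\subset[J]$, we write $a_I$ for the restriction of $a$ to $I$, we put $\bar I=[J]\setminus I$, and we set
\[
\partial^{ac}_I=\prod_{j\in I}\frac{\partial}{\partial\xi^{(j)}_{a_jc_j}} .
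\]
This operator depends only on $a_I$ and $c_I$.
We encode $B$ and $C$ by polynomials:
\begin{itemize}
\item $b_c$ is the polynomial of degree at most $99$ in each block such that $b_c(\rho)=B_{\rho c}$ for all $\rho\in\Omega^J$;
\item $\Gamma=\sum_{a,c}C_{ca}\prod_{j\in[J]}\xi^{(j)}_{a_jc_j}$, so that $\partial^{ac}_{[J]}\Gamma=C_{ca}$.
\end{itemize}
Their coefficients are linear forms in $B$ and in $C$ respectively.

\begin{lemma}\label{lem:leibniz}
For every $I\subset[J]$,
\begin{equation}\label{eq:leibniz}
\partial^{ac}_{\bar I}\bigl(\Gamma\cdot\partial^{ac}_Ib_c\bigr)
=\sum_{K\subset\bar I}\bigl(\partial^{ac}_K\Gamma\bigr)\bigl(\partial^{ac}_{\bar K}b_c\bigr).
\end{equation}
Consequently,
\begin{equation}\label{eq:alternating}
C_{ca}\,b_c=\sum_{I\subset[J]}(-1)^{|I|}\,\partial^{ac}_{\bar I}\bigl(\Gamma\cdot\partial^{ac}_Ib_c\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Equation~\eqref{eq:leibniz} is Leibniz's rule.
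When we substitute it in the right side of~\eqref{eq:alternating}, the term indexed by $K$ receives the coefficient $\sum_{I\subset\bar K}(-1)^{|I|}$.
This coefficient is $1$ for $K=[J]$ and $0$ otherwise.
\end{proof}

\subsection{Description of the rectangular algorithm}

\begin{proposition}\label{prop:rectangular}
Every weighted product of an $l\times N$ matrix by an $N\times l$ matrix has rank at most $0.79^J\,l^2N$.
\end{proposition}

\begin{proof}
Evaluate~\eqref{eq:alternating} at $\rho$, multiply by $w_{a\rho c}A_{a\rho}$ and sum over $a,\rho,c$.
This writes the form~\eqref{eq:form} as $\sum_I(-1)^{|I|}\tau_I$, where
\[
\tau_I=\sum_{a,\rho,c}w_{a\rho c}\,A_{a\rho}\;
\Bigl[\partial^{ac}_{\bar I}\bigl(\Gamma\cdot\partial^{ac}_Ib_c\bigr)\Bigr](\rho).
\]
We decompose each $\tau_I$ in two ways.

\emph{First decomposition: the weights go with $A$.}
The polynomial $\Gamma\cdot\partial^{ac}_Ib_c$ depends on $(a,c)$ only through $(a_I,c)$.
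It has degree at most $99$ in the blocks of $I$ and at most $100$ in the other blocks.
It can therefore be interpolated on $\Omega^I\times(\Omega^+)^{\bar I}$, a set of $2^{|\bar I|}N$ points.
Let $L_\eta$ be the Lagrange polynomials of this set.
Then
\[
\tau_I=\sum_{a_I,\,c,\,\eta}
\Bigl(\sum_{a_{\bar I},\,\rho}w_{a\rho c}\,\bigl(\partial^{ac}_{\bar I}L_\eta\bigr)(\rho)\,A_{a\rho}\Bigr)
\cdot\bigl(\partial^{ac}_Ib_c\bigr)(\eta)\cdot\Gamma(\eta).
\]
Each summand is a product of linear forms in $A$, $B$ and $C$.
Hence
\begin{equation}\label{eq:first}
\Rk(\tau_I)\le lN\cdot10^{|I|}\,2^{|\bar I|}.
\end{equation}

\emph{Second decomposition: the weights go with $B$.}
The polynomial $\partial^{ac}_K\Gamma$ depends on $c$ only through~$c_K$.
By~\eqref{eq:leibniz},
\[
\tau_I=\sum_{a,\,\rho}\ \sum_{K\subset\bar I}\ \sum_{c_K}
A_{a\rho}\cdot
\Bigl(\sum_{c_{\bar K}}w_{a\rho c}\,\bigl(\partial^{ac}_{\bar K}b_c\bigr)(\rho)\Bigr)
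\cdot\bigl(\partial^{ac}_K\Gamma\bigr)(\rho).
\]
Again each summand has rank at most one.
Since $\sum_{K\subset\bar I}10^{|K|}=11^{|\bar I|}$, we get
\begin{equation}\label{eq:second}
\Rk(\tau_I)\le lN\cdot11^{|\bar I|}.
\end{equation}

For each $I$ we use the cheaper decomposition.
Its length is at most the geometric mean of~\eqref{eq:first} and~\eqref{eq:second}.
The total is at most
\[
lN\sum_{I\subset[J]}10^{|I|/2}\,22^{|\bar I|/2}
=lN\bigl(\sqrt{10}+\sqrt{22}\bigr)^J
\le lN\cdot7.9^J=0.79^J\,l^2N.\qedhere
\]
\end{proof}

\subsection{Upper bound $11\,n^{2.9983}$ on the rank}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Choose $J$ with $D^J\le n<D^{J+1}$, so that $l\le N\le n$.
Lemma~\ref{lem:tiling} and Proposition~\ref{prop:rectangular} give
\[
\Rk(\M_w)\le8\cdot0.79^J\,n^3\le\frac{8}{0.79}\,n^{3-\varepsilon},
\qquad
\varepsilon=\frac{\ln(1/0.79)}{\ln D}.
\]
As $D<2^{199}$, we have $\varepsilon>0.2357/137.94>0.0017$.
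Finally, $8/0.79<11$.
\end{proof}

\begin{remark}
The construction works unchanged over any infinite field.
\end{remark}

\section{New limits on approximate algorithms}\label{sec:approximate}

We keep the notation of Section~\ref{sec:tangent}.
A large family of weighted products inside $\Sigma_r$ forces some tangent space $\T(y)$ to come close to many directions of~$\Lw$.
Each of the three summands in~\eqref{eq:tangent} accounts for at most $r$ such directions.
The difficulty is that large vectors of different summands may nearly cancel.
We rescale $y$ so that few cancellations of this kind remain, while $\Lw$ hardly moves.

\subsection{A rescaling supported on small subspaces}

For $y\in\mathcal O$ and $q\ne p$, let $\mu_{p,q}(y)$ be the operator on $V_p$ obtained from $\Pi_{U_q(y)}$ by tracing out the other factor~$V_t$.
Put
\[
R_p(y)=\mu_{p,q}(y)+\mu_{p,t}(y).
\]
This operator is positive semidefinite and has trace~$2r$.

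\begin{lemma}\label{lem:scaling}
Let $y\in\mathcal O$ and $\sigma>2$.
There are Hermitian operators $0<g_p\le\Id$ on the spaces $V_p$ such that, with $g=g_1\otimes g_2\otimes g_3$,
\[
R_p(gy)\le\sigma\,\Id
\qquad\text{and}\qquad
\operatorname{rank}(\Id-g_p)\le\frac{2r}{\sigma}
\qquad(p=1,2,3).
\]
\end{lemma}

\begin{proof}
Let $h=(h_1,h_2,h_3)$ be a triple of positive definite operators.
Let $H_p$ be the Gram matrix $\bigl(\langle u^p_s,h_pu^p_{s'}\rangle\bigr)_{s,s'}$.
Its determinant is $\det h_p$ times a positive constant that depends only on the basis.
The Gram matrix of the vectors $u^q_s\otimes u^t_s$ for the form $h_q\otimes h_t$ is the entrywise product $H_q\circ H_t$.
Consider
\[
f(h)=\sum_{\{q,t\}}\log\det(H_q\circ H_t)-\sigma\sum_p\log\det h_p
\]
on the set of triples with $0<h_p\le\Id$.
Oppenheim's inequality~\cite[\S7.8]{HJ} gives $\det(H_q\circ H_t)\ge\det H_q\,\det H_t$.
Therefore
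\[
f(h)\ge\text{const}+(\sigma-2)\sum_p\log\frac1{\det h_p}.
\]
The sublevel sets of $f$ are thus compact, and $f$ attains its minimum at some~$h$.
Put $g_p=h_p^{1/2}$.

Fix $p$ and a unit vector $x\in V_p$.
Replace $h_p$ by $g_p(\Id+\epsilon\,xx^*)g_p$, where $\epsilon$ is small.
At $\epsilon=0$, the derivative of $\log\det h_p$ is~$1$.
Next, for any basis of a subspace $U$, the logarithm of its Gram determinant for the form $\Id+\epsilon Z$ has derivative $\tr(\Pi_UZ)$.
We apply this to $U_q(gy)$ and $U_t(gy)$, with $Z=xx^*\otimes\Id$.
The derivative of $f$ is then
\begin{equation}\label{eq:derivative}
\langle x,R_p(gy)\,x\rangle-\sigma .
\end{equation}
Small negative values of $\epsilon$ are always admissible.
Hence~\eqref{eq:derivative} is at most $0$ for every $x$, which is the first assertion.

Let $N_p$ be the image of $\Id-h_p$, which is also the image of $\Id-g_p$.
It is invariant under $g_p$, and $\Id-h_p$ is positive definite on it.
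For $x\in N_p$, small positive values of $\epsilon$ are therefore admissible too, and~\eqref{eq:derivative} vanishes.
Summing over an orthonormal basis of $N_p$ gives
\[
\sigma\dim N_p\le\tr R_p(gy)=2r.\qedhere
\]
\end{proof}

\subsection{The rescaled tangent space}

\begin{lemma}\label{lem:overlap}
If $z\in\mathcal O$ satisfies $R_p(z)\le\sigma\,\Id$ for $p=1,2,3$, then
\[
\tr\bigl(\Pi_\Lw\,\Pi_{\T(z)}\bigr)\le6r+12\,\sigma r .
\]
\end{lemma}

\begin{proof}
Let $P_p$ be the orthogonal projector onto $V_p\otimes U_p(z)$.
Taking partial traces gives $\tr(P_qP_t)=\tr(\mu_{p,q}\,\mu_{p,t})$.
Since $\mu_{p,q}-\mu_{p,t}$ is Hermitian, its square has nonnegative trace.
Thus
\[
2\tr(P_qP_t)\le\tfrac12\tr\bigl(R_p^2\bigr)\le\tfrac12\,\sigma\cdot2r=\sigma r .
\]

Let $S$ be the summation map from the orthogonal direct sum of the three spaces $V_p\otimes U_p(z)$ to~$V$.
Its image is $\T(z)$, and $SS^*=P_1+P_2+P_3$.
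We also have $S^*S=\Id+O$, where $O$ is Hermitian, its diagonal blocks are zero, and its other blocks are the restrictions of the operators~$P_qP_t$.
Hence
\[
\tr\bigl(O^2\bigr)=\sum_{q\ne t}\tr(P_qP_t)\le3\sigma r .
\]
It follows that $O$ has at most $12\sigma r$ eigenvalues below $-1/2$.
The operators $SS^*$ and $S^*S$ have the same nonzero eigenvalues, so $SS^*$ has at most $12\sigma r$ eigenvalues in the interval $(0,1/2)$.
Let $\Pi'$ be its spectral projector for this interval.
Then
\[
\Pi_{\T(z)}\le2(P_1+P_2+P_3)+\Pi',
\qquad
\tr\Pi'\le12\sigma r .
\]
The first part of Lemma~\ref{lem:marginals} gives $\tr(\Pi_\Lw P_p)\le\tr\Pi_{U_p(z)}=r$.
Together with $\tr(\Pi_\Lw\Pi')\le\tr\Pi'$, this proves the lemma.
\end{proof}

The next estimate is uniform in $y$.
This is what allows it to pass to limits.

\begin{proposition}\label{prop:tangent}
Let $n\ge5$, $y\in\mathcal O$ and $0\le\eta\le1$.
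Suppose that $\phi_1,\dots,\phi_m$ are orthonormal vectors of $\Lw$, each at distance at most $\eta$ from $\T(y)$.
Then
\[
(1-3\eta)\,m\le21\,r\sqrt n .
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:scaling} with $\sigma=\sqrt n>2$.
Let $N_p$ be the image of $\Id-g_p$, and put
\[
Q=\Pi_{N_1^\perp}\otimes\Pi_{N_2^\perp}\otimes\Pi_{N_3^\perp},
\qquad
\delta_j=\|(\Id-Q)\phi_j\|\le1 .
\]
The projector $\Id-Q$ is at most the sum of the three projectors $\Pi_{N_p}\otimes\Id\otimes\Id$.
By the second part of Lemma~\ref{lem:marginals},
\begin{equation}\label{eq:slices}
\sum_j\delta_j^2\le\tr\bigl(\Pi_\Lw(\Id-Q)\bigr)\le n\sum_p\dim N_p\le\frac{6nr}{\sigma}=6r\sqrt n .
\end{equation}

We have $gQ=Q$ and $0\le g\le\Id$, so
\[
\|\phi_j-g\phi_j\|=\|(\Id-g)(\Id-Q)\phi_j\|\le\delta_j .
\]
Moreover, $g$ is a contraction that maps $\T(y)$ onto $\T(gy)$, so $\dist(g\phi_j,\T(gy))\le\eta$.
Hence $\dist(\phi_j,\T(gy))\le\delta_j+\eta$.
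Using~\eqref{eq:slices} and $2\delta_j\eta+\eta^2\le3\eta$, we obtain
\[
\tr\bigl(\Pi_\Lw\Pi_{\T(gy)}\bigr)
\ge\sum_j\|\Pi_{\T(gy)}\phi_j\|^2
\ge\sum_j\bigl(1-(\delta_j+\eta)^2\bigr)
\ge(1-3\eta)\,m-6r\sqrt n .
\]
Lemma~\ref{lem:overlap} bounds the left side by $6r+12r\sqrt n$.
The claim follows because $6r\le3r\sqrt n$.
\end{proof}

\subsection{Lower bound $n^{5/2}/21$ on the generic border rank}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
If $n\le4$, then $\dim\Lw=n^3\le4r$ and (2) is immediate.
Assume that $n\ge5$.
Let $\mathcal W$ be an irreducible component of $\Sigma_r\cap\Lw$, and let $m$ be its dimension.
We have $\mathcal W\ne\Sigma_r$, because $\Lw$ does not contain every rank-one tensor.

Choose a smooth point $x$ of $\mathcal W$ as in Theorem~\ref{thm:whitney}.
Let $\phi_1,\dots,\phi_m$ be an orthonormal basis of the tangent space of $\mathcal W$ at~$x$.
These vectors lie in~$\Lw$.
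Choose points $y_\nu\in\mathcal O$ converging to~$x$.
By compactness of the Grassmannian, we may assume that the spaces $\T(y_\nu)$ converge.
Their limit contains every $\phi_j$, so
\[
\eta_\nu=\max_j\dist(\phi_j,\T(y_\nu))\longrightarrow0 .
\]
Proposition~\ref{prop:tangent} gives $(1-3\eta_\nu)\,m\le21r\sqrt n$ for all $\nu$.
Letting $\nu\to\infty$ proves~(2).

For (3), let $r$ be the largest border rank of an element of~$\Lw$.
It is attained for generic $w$, since $\Sigma_{r-1}\cap\Lw$ is a proper closed subset of~$\Lw$.
The ordinary product has flattenings of rank $n^2$, so $r\ge n^2$.
As $\Lw\subset\Sigma_r$, part~(2) gives $n^3\le21r\sqrt n$.
\end{proof}

\paragraph{Consequences of this lower bound.}
The dimension estimate also measures how many coefficients of the ordinary product can be changed freely.

\begin{corollary}\label{cor:few}
Fix any $m$ triples $(i,j,k)$.
Give them algebraically independent weights over $\mathbb Q$, and give weight $1$ to all other triples.
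Then
\[
\bRk(\M_w)\ge\frac{m}{21\sqrt n}.
\]
The same bound holds for generic values of these $m$ weights.
In particular, it holds for some rational values arbitrarily close to~$1$.
\end{corollary}

\begin{proof}
Let $r$ be the largest border rank on the $m$-dimensional affine space of these weights.
This space contains $w\equiv1$, so $r\ge n^2$.
Theorem~\ref{thm:main}(2) gives $m\le21r\sqrt n$.
The weights of smaller border rank form a proper closed subset defined over~$\mathbb Q$.
Such a subset contains no point with algebraically independent coordinates, and no neighbourhood of $w\equiv1$ has all its rational points in it.
\end{proof}

By the Lindemann--Weierstrass theorem, one may take the weights $e^{\sqrt\pi}$ with $\pi$ running over $m$ distinct primes.
For $0<\delta<1/4$, perturbing only $n^{11/4+\delta}$ of the $n^3$ coefficients already raises the border rank to at least $n^{9/4+\delta}/21$.
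The unperturbed product has rank at most $n^{9/4+o(1)}$~\cite{OpenAI}.

\section{Perspectives}

Define $\omega_{\mathrm{gen}}$ as the upper limit of $\log_n\bRk(\M_w)$ for generic weights~$w$.
Together with~\cite{OpenAI}, our results give
\[
\omega\le\frac94<\frac52\le\omega_{\mathrm{gen}}\le2.9983 .
\]
The value of $\omega_{\mathrm{gen}}$ remains open, and we have made little effort to optimize the upper bound.

Both bounds are asymptotic in nature.
The lower bound exceeds $2n^2$ only for $n>1764$, and the algorithm saves multiplications only at very large sizes.
Neither bears on the small formats of~\cite{SS}.

Finally, the lower bound counts tangent directions of a family.
It gives no information on a prescribed array of small integers, and in particular none on $w\equiv1$.
A natural intermediate problem is to decide whether weights in $\{0,1\}$, that is, the mere deletion of some scalar products, can force border rank $n^{5/2-o(1)}$.

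\end{document}
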